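\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorems}{Theorem}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Lip}{Lip}

\title{The Cauchy law in the lattice problem.\\ A short proof for boxes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trevisan showed that the error in counting the points of a random unimodular lattice in a randomly translated parallelogram, dilated by $t$, converges to a centered Cauchy law after division by $\log t$. We give a short proof. The only facts about random lattices that it uses are Siegel's mean value formula and the ergodicity of the geodesic and horocycle flows. No rate of mixing is needed, and the Poisson limit theorem of the original proof is replaced by a one-step recursion. The proof covers every absolutely continuous distribution and shows that the scale of the limit is $2/(3\pi)$.
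\end{abstract}

{\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous donnons une preuve courte du th\'eor\`eme de Trevisan sur la loi de Cauchy pour le comptage des points d'un r\'eseau al\'eatoire dans un grand parall\'elogramme. Elle repose sur la formule de Siegel et sur l'ergodicit\'e des flots g\'eod\'esique et horocyclique, sans aucune vitesse de m\'elange. Elle vaut pour toute loi absolument continue et donne le param\`etre d'\'echelle $2/(3\pi)$.
\end{abstract}}

\section{Introduction}

The lattice problem asks how well the area of a large set predicts the number of lattice points in it. For a lattice $L\subset\RR^2$ of covolume $1$, a bounded measurable set $P$, a vector $X$ and $t>1$, the error is
\[
\mathcal R(tP+X,L)=\#\big((tP+X)\cap L\big)-t^2\Vol(P).
\]
For a disc and $L=\ZZ^2$ this is Gauss's circle problem. Polygons in general position have much smaller errors: Skriganov \cite{Sk} proved that $\sup_X|\mathcal R|=O((\log t)^{1+\epsilon})$ for almost every $L$. Aggarwal and Gorodnik \cite{AG} have recently determined the almost sure size of the error when $X=0$.

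Limit laws in this subject begin with Kesten \cite{K1,K2}, who found a Cauchy law for the discrepancy of a random rotation of the circle. Dolgopyat and Fayad \cite{DF} extended it to toral translations and random boxes. Trevisan \cite{Tr} then obtained the analogue for lattice points in parallelograms, which is our subject.

Let $\mathscr S_2$ be the space of unimodular lattices, with its Haar probability $\mu_2$, and let $\lambda_2$ be the Lebesgue probability on $\RR^2/L$. On the space of pairs $(L,X)$ with $X\in\RR^2/L$, put $dm=d\lambda_2(X)\,d\mu_2(L)$.

\begin{theorem}\label{main}
Let $P$ be a parallelogram with nonempty interior, and let the law of $(L,X)$ be absolutely continuous with respect to $m$. Then, as $t\to\infty$,
\[
\frac{\mathcal R(tP+X,L)}{\log t}
\]
converges in law to the centered Cauchy distribution with characteristic function $\xi\mapsto\exp\big(-\frac{2}{3\pi}|\xi|\big)$.
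\end{theorem}

This contains Theorem 1 of \cite{Tr}, where the densities are regular and the scale is not computed. The scale is twice the value $1/(3\pi)$ that Borda \cite{Bo} found for Kesten's constant, as one expects from two pairs of parallel sides.

Write $T=\log t$ and $\Num(l)=l_1l_2$. The Fourier series of $\mathcal R$ is dominated by the few primitive vectors $l$ of the dual lattice for which $\Num(l)$ is of order $1/T$. Each contributes to $\mathcal R/T$ an oscillating numerator divided by $T\Num(l)$. If the numerators were independent, the characteristic function of $\mathcal R/T$ would be the mean of a product of the form
\begin{equation}\label{Pi}
\Pi(g,L,T)=\prod_{\substack{l\in L\text{ primitive}\\ e^{-n}\le l_1<e^{n}}} g\big(T\Num(l)\big),
\qquad n=\lfloor T-2\log T\rfloor .
\end{equation}
We therefore prove the following result first.

\begin{theorem}\label{model}
Let $g:\RR\to[-1,1]$ be measurable and equal to $1$ outside a bounded interval, and put $\kappa=\frac{6}{\pi^2}\int_\RR(1-g)$. Then
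\[
\lim_{T\to\infty}\int_{\mathscr S_2}\Pi(g,L,T)\,d\mu_2(L)=e^{-2\kappa}.
\]
\end{theorem}

The proof in \cite{Tr} starts from Skriganov's smoothed formula for $\mathcal R$ and passes through seven reductions. It then checks the eight hypotheses of a Poisson limit theorem from \cite{DF}, using exponential mixing, Sobolev estimates, second moments and partitions into unstable curves. We use none of these tools, and no statement of \cite{Tr} or \cite{DF}. Instead, the exact Fourier series is truncated in one step, and two averages do the rest. An average along horocycles gives a recursion for the mean of $\Pi$. An average along geodesics makes the numerators independent and also removes the density.

Several ideas come from earlier work. Isolating the small denominators and grouping harmonics along primitive vectors is the strategy of \cite{K1,DF,Tr}, and the function $\Phi$ below appears in \cite{Tr}. Theorem \ref{model} is a Poisson law of a known type. It is a relative of the Doeblin--Iosifescu theorem on large partial quotients \cite{Do,Io}, and Bj\"orklund and Gorodnik \cite{BG} derive such laws for lattices from quantitative multiple mixing. Comparing conditioned and unconditioned probabilities by a recursion is standard for hitting times \cite{HSV}, and Zweim\"uller \cite{Zw} showed in that setting that ergodicity and compactness can replace mixing rates. Removing a density by an ergodic average goes back to Eagleson \cite{Ea}. Our contribution is the way these ideas are carried out on $\mathscr S_2$, in Sections \ref{s:model} and \ref{s:phases}.

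Sections \ref{s:proba} and \ref{s:lattices} collect the preliminaries. Section \ref{s:model} proves Theorem \ref{model}, and Section \ref{s:error} deduces Theorem \ref{main}.

\section{Probabilistic preliminaries}\label{s:proba}

Put $\TT=\RR/\ZZ$ and $\ee(x)=e^{2\pi ix}$. We often use the inequality
\begin{equation}\label{prod}
\Big|\prod_j a_j-\prod_j b_j\Big|\le\sum_j|a_j-b_j|\qquad(|a_j|,|b_j|\le1).
\end{equation}
We also use Weyl's criterion: finite positive measures on $\TT^d$ converge weakly to a given measure if their Fourier coefficients converge to those of that measure. The next lemma will serve to check it.

\begin{lemma}\label{osc}
If $\omega\in L^1([0,D])$, then $\int_0^D\omega(s)\,\ee(Ae^s+Be^{-s})\,ds\to0$ as $|A|+|B|\to\infty$, with $A,B$ real.
\end{lemma}

\begin{proof}
By density we may take $\omega$ to be the indicator of an interval $I$. Van der Corput's lemma \cite[Ch.~VIII, Prop.~2]{St} states that $|\int_Ie^{i\phi}|\le c_k\Lambda^{-1/k}$ if $\phi$ is real and smooth and $|\phi^{(k)}|\ge\Lambda$ on $I$ for some $k\ge2$. It applies to $\phi(s)=2\pi(Ae^s+Be^{-s})$ and $\Lambda=e^{-D}(|A|+|B|)$, with $k=2$ if $AB\ge0$ and $k=3$ otherwise.
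\end{proof}

The numerators will be values of the continuous function
\[
\Phi(\theta)=\frac{2}{\pi^2}\sum_{k\ge1}\frac{\sin(2\pi k\theta_1)\sin(2\pi k\theta_2)\cos(2\pi k\theta_3)}{k^2},\qquad\theta\in\TT^3 .
\]
It is odd in $\theta_1$ and in $\theta_2$, so its characteristic function is real:
\[
\chi(y)=\int_{\TT^3}e^{iy\Phi}=\int_{\TT^3}\cos(y\Phi).
\]

\begin{lemma}\label{constant}
For every $\xi\in\RR$, we have $\int_\RR\big(1-\chi(\xi/x)\big)\,dx=\pi|\xi|/18$.
\end{lemma}

\begin{proof}
Since $\int_\RR(1-\cos(c/x))\,dx=\pi|c|$, the integral equals $\pi|\xi|\int_{\TT^3}|\Phi|$. To compute the last factor, we may take $\theta_1=x/2$ and $\theta_2=y/2$ with $x,y$ uniform in $[0,1]$. By Parseval's formula, $\Phi(\theta)=|I\cap J|-xy$, where $I$ and $J$ are the arcs of $\TT$ with lengths $x,y$ and centers $0,\theta_3$.

Suppose that $x\le y\le\frac12$. The graph of $\theta_3\mapsto|I\cap J|$ is a trapezoid of area $xy$, with height $x$, top of length $y-x$ and sides of slope $\pm1$. Its part above the level $xy$ has area $(x-xy)(y-xy)$. Hence
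\[
\int_\TT|\Phi|\,d\theta_3=2x(1-x)\,y(1-y).
\]
Both sides are unchanged if we exchange the arcs or replace one by its complement, so this holds for all $x,y\in[0,1]$. Integration gives $\int_{\TT^3}|\Phi|=2/36$.
\end{proof}

\section{Preliminaries on the space of lattices}\label{s:lattices}

A nonzero vector of $L$ is \emph{primitive} if it is not of the form $kl$ with $l\in L$ and $k\ge2$ an integer. The dual lattice is
\[
L^\perp=\{l\in\RR^2:\langle l,y\rangle\in\ZZ\text{ for all }y\in L\}.
\]
It is obtained by rotating $L$ through a right angle, so $L\mapsto L^\perp$ preserves $\mu_2$. The group $SL_2(\RR)$ preserves $\mu_2$, and its action $(L,X)\mapsto(\gamma L,\gamma X)$ preserves $m$. The geodesic and horocycle flows are given by
\[
\delta_s=\begin{pmatrix}e^s&0\\0&e^{-s}\end{pmatrix},\qquad
u_s=\begin{pmatrix}1&0\\s&1\end{pmatrix}.
\]
We need two classical theorems.

\begin{theorems}[Siegel \cite{Si}]
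For every measurable $h:\RR^2\to[0,\infty]$,
\[
\int\sum_{l\in L\setminus\{0\}}h(l)\,d\mu_2=\int_{\RR^2}h,
\qquad
\int\sum_{l\in L\text{ primitive}}h(l)\,d\mu_2=\frac6{\pi^2}\int_{\RR^2}h .
\]
\end{theorems}

In particular, the probability that $L$ has a nonzero vector in a given set is at most the area of that set. Thus almost every lattice has no nonzero vector on the axes. Also, the change of variable $x=Tl_1l_2$ gives, for $h\ge0$ on $\RR$ and $a<a'$,
\begin{equation}\label{mean}
\int\sum_{\substack{l\in L\text{ primitive}\\ e^a\le l_1<e^{a'}}}h\big(T\Num(l)\big)\,d\mu_2=\frac{6}{\pi^2}\,\frac{a'-a}{T}\int_\RR h .
\end{equation}

\begin{theorems}[Moore \cite{Mo}]
Every closed noncompact subgroup of $SL_2(\RR)$ acts ergodically on $(\mathscr S_2,\mu_2)$.
\end{theorems}

By the mean ergodic theorem it follows that, for $\psi\in L^1(\mu_2)$,
\begin{equation}\label{erg}
\frac1H\sum_{j=0}^{H-1}\psi\circ u_j\ \xrightarrow[H\to\infty]{}\int\psi\,d\mu_2,
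\qquad
\frac1D\int_0^D\psi\circ\delta_{-s}\,ds\ \xrightarrow[D\to\infty]{}\int\psi\,d\mu_2
\end{equation}
in $L^1(\mu_2)$.

The only geometric fact we need is that vectors with small $\Num$ live on very different scales.

\begin{lemma}\label{gap}
Let $l,l'$ be distinct primitive vectors of a unimodular lattice, with $l_1,l_1'>0$ and $|\Num(l)|,|\Num(l')|\le K/T$. Then, for $i=1,2$,
\[
\max(|l_i|,|l_i'|)\ge\frac{T}{2K}\min(|l_i|,|l_i'|).
\]
\end{lemma}

\begin{proof}
We may assume that $0<|l_i|\le|l_i'|$. The two vectors are linearly independent, so
\[
1\le|\det(l,l')|\le|l_1l_2'|+|l_2l_1'|
\le\frac KT\Big(\frac{|l_i|}{|l_i'|}+\frac{|l_i'|}{|l_i|}\Big)\le\frac{2K}{T}\,\frac{|l_i'|}{|l_i|}.\qedhere
\]
\end{proof}

\section{Study of $\Pi(g,L,T)$}\label{s:model}

\subsection{Setting up the problem}

In this section, expectations and norms refer to $\mu_2$. By \eqref{prod} and \eqref{mean}, any two functions $g,\tilde g$ as in Theorem \ref{model} satisfy
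\[
\EE|\Pi(g,L,T)-\Pi(\tilde g,L,T)|\le\frac{12}{\pi^2}\int_\RR|g-\tilde g| .
\]
So we may assume that $g$ is Lipschitz. Choose $K>0$ such that $g=1$ outside $[-K,K]$.

We cut the product into \emph{windows}: for $j\in\ZZ$, put
\[
Y_j(L)=\prod_{\substack{l\in L\text{ primitive}\\ e^j\le l_1<e^{j+1}}}g\big(T\Num(l)\big)=Y_0(\delta_{-j}L).
\]
Put $p_0=1$ and $p_k=\EE[Y_{-k}\cdots Y_{-1}]$. By the invariance of $\mu_2$, every product of $k$ consecutive $Y_j$ has mean $p_k$. In particular, $\EE\,\Pi=p_{2n}$.

\begin{prop}\label{rec}
As $T\to\infty$, uniformly in $k\ge0$,
\[
p_{k+1}=\Big(1-\frac\kappa T\Big)p_k+o\Big(\frac1T\Big).
\]
\end{prop}

In other words, a new window acts as if it were independent of the earlier ones. Indeed, the recent windows contribute nothing when the new one contributes. The older ones are almost constant along horocycles, whereas the new one averages out along them.

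\subsection{Removal of the recent windows}

Put $r=\lfloor\frac23\log T\rfloor$, and take $T$ so large that $e^{r+1}\le T/(2K)$. By Lemma \ref{gap}, in every lattice, $r+1$ consecutive windows contain at most one factor different from $1$. Therefore
\[
S:=1-Y_0=\sum_{\substack{l\in L\text{ primitive}\\ 1\le l_1<e}}(1-g)\big(T\Num(l)\big)\ge0,
\]
and $Y_{-r}=\dots=Y_{-1}=1$ wherever $S\neq0$. By \eqref{mean}, $\EE S=\kappa/T$. Put
\[
W_k=\prod_{r<j\le k}Y_{-j},
\]
an empty product being $1$. Since $p_{k+1}=\EE[Y_{-k}\cdots Y_{-1}Y_0]$, we obtain
\begin{equation}\label{step}
p_k-p_{k+1}=\EE[W_kS],\qquad |p_k-\EE W_k|\le\frac{r\kappa}{T},
\end{equation}
where the inequality comes from \eqref{prod}.

\begin{lemma}\label{slow}
There is a constant $C$, depending only on $g$, such that for all $k$, $L$ and $s$,
\[
|W_k(u_sL)-W_k(L)|\le C\,T^{-1/3}|s| .
\]
\end{lemma}

\begin{proof}
The map $u_s$ preserves primitivity and first coordinates, and $\Num(u_sl)=\Num(l)+sl_1^2$. At most two vectors $l\in L$ give a factor different from $1$ in $Y_{-j}(L)$ or in $Y_{-j}(u_sL)$. So \eqref{prod} gives
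\[
|Y_{-j}(u_sL)-Y_{-j}(L)|\le2\Lip(g)\,T\,|s|\,e^{2-2j}.
\]
Sum over $j>r$ and use $e^{-2r}\le e^2T^{-4/3}$.
\end{proof}

\subsection{Averaging along horocycles and proof of Theorem \ref{model}}

For an integer $H\ge1$, write $\mathcal M_H\psi=\frac1H\int_0^H\psi\circ u_s\,ds$. The function $TS$ is concentrated on a set of measure $O(1/T)$, but its horocycle averages converge.

\begin{lemma}\label{average}
We have $\displaystyle\lim_{H\to\infty}\lim_{T\to\infty}\|\mathcal M_H(TS)-\kappa\|_{1}=0$.
\end{lemma}

\begin{proof}
The substitution $x=T(l_1l_2+sl_1^2)$ shows that $\mathcal M_1(TS)(L)$ is the sum, over the primitive $l\in L$, of
\[
h_T(l)=\frac{\mathbf 1_{[1,e)}(l_1)}{l_1^2}\int_{Tl_1l_2}^{Tl_1(l_2+l_1)}(1-g(x))\,dx .
\]
For $T\ge1$ these functions are uniformly bounded and supported in a fixed bounded set. They converge almost everywhere, hence in $L^1(\RR^2)$, to
\[
h(l)=\frac{\mathbf 1_{[1,e)}(l_1)}{l_1^2}\,\mathbf 1_{\{-l_1<l_2<0\}}\int_\RR(1-g).
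\]
Let $\psi(L)$ be the sum of $h(l)$ over the primitive $l\in L$. Siegel's formula shows that $\EE\psi=\kappa$ and, when applied to $|h_T-h|$, that $\mathcal M_1(TS)\to\psi$ in $L^1$. Consequently
\[
\mathcal M_H(TS)=\frac1H\sum_{j=0}^{H-1}\mathcal M_1(TS)\circ u_j\ \xrightarrow[T\to\infty]{L^1}\ \frac1H\sum_{j=0}^{H-1}\psi\circ u_j ,
\]
and \eqref{erg} concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rec}]
By the invariance of $\mu_2$,
\[
T\,\EE[W_kS]=\frac1H\int_0^H\EE\big[(W_k\circ u_s)\,(TS\circ u_s)\big]\,ds .
\]
Since $TS\ge0$ has mean $\kappa$, Lemma \ref{slow} lets us replace $W_k\circ u_s$ by $W_k$ at a cost of at most $C\kappa HT^{-1/3}$. As $|W_k|\le1$, we get
\[
\big|T\,\EE[W_kS]-\kappa\,\EE W_k\big|\le C\kappa HT^{-1/3}+\|\mathcal M_H(TS)-\kappa\|_1 .
\]
The right side does not depend on $k$. Let $T\to\infty$ and then $H\to\infty$. By Lemma \ref{average}, the left side tends to $0$ uniformly in $k$. Together with \eqref{step}, this gives $T(p_k-p_{k+1})=\kappa p_k+o(1)$.
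\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
Iterate Proposition \ref{rec} $2n$ times. Since $n/T\to1$,
\[
\EE\,\Pi=p_{2n}=(1-\kappa/T)^{2n}+o(1)\longrightarrow e^{-2\kappa}.\qedhere
\]
\end{proof}

\section{Asymptotic study of $\mathcal R$}\label{s:error}

\subsection{First remarks on the error}

Let $f$ be the density of $(L,X)$ with respect to $m$. Fix $\xi\in\RR$, and put $T=\log t$ and
\[
\varphi(t)=\int f(L,X)\,e^{i\xi\mathcal R(tP+X,L)/T}\,dm .
\]
Changing $f$ changes $\varphi$ by at most the $L^1$ distance between the densities, so we may assume that $f$ is bounded. Applying an element of $SL_2(\RR)$ to $P$, $L$ and $X$, we may also assume that $P=z+[-b,b]^2$ with $z\in\RR^2$ and $b>0$.

Fix $D>0$ and $K>0$; both will tend to infinity at the very end. From now on, $\EE$ denotes integration over $(s,L,X)$, where $s$ is uniform in $[0,D]$ and $(L,X)$ is independent of $s$ with law $m$. Put
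\[
\mathcal R_s=\mathcal R(t\delta_sP+X,L),\qquad F(s,L,X)=f(\delta_{-s}L,\delta_{-s}X).
\]
The invariance of $m$ under each $\delta_{-s}$ gives
\begin{equation}\label{smear}
\varphi(t)=\EE\big[F\,e^{i\xi\mathcal R_s/T}\big].
\end{equation}
Let $\bar f(L)=\int f(L,X)\,d\lambda_2(X)$. The average of $F$ over $(s,X)$ is
\[
\bar F_D(L)=\frac1D\int_0^D\bar f(\delta_{-s}L)\,ds ,
\]
and by \eqref{erg} it tends to $1$ in $L^1(\mu_2)$ as $D\to\infty$. We discard the null set of lattices whose dual has a nonzero vector on an axis.

The rectangle $Q=t\delta_sP$ has center $t\delta_sz$ and half-sides $b_1=tbe^s$ and $b_2=tbe^{-s}$. The function $X\mapsto\sum_{y\in L}\mathbf 1_Q(y-X)$ is bounded on $\RR^2/L$, and unfolding gives its Fourier coefficient at $l\in L^\perp\setminus\{0\}$:
\[
c(l)=\int_Q\ee(\langle l,y\rangle)\,dy=\ee(\langle l,t\delta_sz\rangle)\,\frac{\sin(2\pi b_1l_1)\sin(2\pi b_2l_2)}{\pi^2\,l_1l_2}.
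\]
Its mean is $\Vol(Q)$. Thus
\[
\mathcal R_s=\sum_{l\in L^\perp\setminus\{0\}}c(l)\,\ee(\langle l,X\rangle)\qquad\text{in }L^2(\lambda_2).
\]
The nonzero multiples of a primitive vector $l$ together contribute $\Phi(\theta_l)/\Num(l)$, where
\[
\theta_l=\big(tbe^sl_1,\ tbe^{-s}l_2,\ \langle l,X+t\delta_sz\rangle\big)\in\TT^3 .
\]

\subsection{Keeping only the small denominators}

With $n$ as in \eqref{Pi}, put $x_l=T\Num(l)$ and
\[
V=\{l\in L^\perp\text{ primitive}:\ e^{-n}\le l_1<e^n,\ |x_l|\le K\},
\qquad
\Sigma=\sum_{l\in V}\frac{\Phi(\theta_l)}{x_l}.
\]
The set $V$ is finite and does not depend on $(s,X)$.

\begin{prop}\label{truncate}
We have $\displaystyle\limsup_{t\to\infty}\EE\big|e^{i\xi\mathcal R_s/T}-e^{i\xi\Sigma}\big|\le|\xi|/\sqrt K$.
\end{prop}

\begin{proof}
Put $\eta=K/T$ and take $t$ so large that $\eta\le1$. Consider the regions
\[
\Omega=\{e^{-n}\le|l_1|<e^n,\ |l_1l_2|\le\eta\}\ \subset\ \Omega'=\{l\in[-t,t]^2:\ |l_1l_2|\le\eta\}.
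\]
Define $\Sigma'$ like $\Sigma$, but with the sum over all primitive $l\in L^\perp\cap\Omega'$ with $l_1>0$. The image of Lebesgue measure on $[-t,t]^2$ under $l\mapsto|l_1l_2|$ has density $4\log(t^2/u)$ on $(0,t^2)$. Hence
\[
\Vol(\Omega'\setminus\Omega)=4\eta\big(1+\log(t^2/\eta)\big)-8n\eta=O\Big(\frac{\log T}{T}\Big).
\]
By Siegel's formula, $\Sigma=\Sigma'$ with probability tending to $1$.

The region $\Omega'$ is symmetric and star-shaped about $0$. So all frequencies of $\mathcal R_s-T\Sigma'$ lie outside it. For each $s$, the formulas of Parseval and Siegel give
\[
\int|\mathcal R_s-T\Sigma'|^2\,dm\le\int_{\RR^2\setminus\Omega'}|c(l)|^2\,dl .
\]
Since $\int_\RR\sin^2(2\pi b_iu)(\pi u)^{-2}\,du=2b_i$, the complement of $[-t,t]^2$ contributes at most $4(b_1+b_2)/(\pi^2t)\le be^D$. The rest contributes at most
\[
\frac1{\pi^4}\int_\eta^{t^2}\frac{4\log(t^2/u)}{u^2}\,du\le\frac{4\log(t^2/\eta)}{\pi^4\eta}=\Big(\frac{8}{\pi^4}+o(1)\Big)\frac{T^2}{K}.
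\]
Therefore $\limsup\EE|\mathcal R_s/T-\Sigma'|^2\le1/K$. The proposition follows from $|e^{ix}-e^{iy}|\le|x-y|$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Asymptotic independence of the numerators}\label{s:phases}

Put $g_K(x)=\chi(\xi/x)$ for $0<|x|\le K$, and $g_K(x)=1$ otherwise. Then
\[
\Pi(g_K,L^\perp,T)=\prod_{l\in V}\chi(\xi/x_l).
\]
This would be the mean of $e^{i\xi\Sigma}$ given $L$ if the $\theta_l$ were independent and uniform.

\begin{prop}\label{phases}
As $t\to\infty$,
\[
\EE\big[Fe^{i\xi\Sigma}\big]-\int\bar F_D(L)\,\Pi(g_K,L^\perp,T)\,d\mu_2(L)\longrightarrow0 .
\]
\end{prop}

\begin{proof}
The difference is $\int\Delta(L,T)\,d\mu_2$, where
\[
\Delta(L,T)=\frac1D\int_0^D\!\!\int F\,e^{i\xi\Sigma}\,d\lambda_2\,ds-\bar F_D(L)\prod_{l\in V}\chi(\xi/x_l).
\]
Note that $|\Delta|\le2\|f\|_\infty$. Fix $\epsilon>0$, and let $G_T$ be the set of lattices such that $\#V\le1/\epsilon$ and $|x_l|\ge\epsilon$ for all $l\in V$. By \eqref{mean} and Markov's inequality, $\mu_2(G_T^c)\le3(K+1)\epsilon$. By dominated convergence, and since $\epsilon$ is arbitrary, it suffices to show that $\mathbf 1_{G_T}(L)\Delta(L,T)\to0$ for each fixed $L$.

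Fix $L$, and take any sequence $T\to\infty$ along which $L\in G_T$. It is enough to find a subsequence along which $\Delta\to0$. Passing to a subsequence, we may assume that $V=\{l^1,\dots,l^q\}$ with $q$ constant, and that each $x_{l^j}$ has a nonzero limit. If $q=0$ then $\Delta=0$, so let $q\ge1$.

Since $te^{-n}\ge T^2$, each $j$ satisfies
\begin{equation}\label{large}
t\,l^j_1\ge T^2,\qquad t\,|l^j_2|=\frac{t\,|x_{l^j}|}{T\,l_1^j}\ge\epsilon T,\qquad\|l^j\|\to\infty .
\end{equation}
The last assertion holds because $\Num(l^j)\to0$, while $L^\perp$ is a fixed discrete set with no nonzero vector on the axes. Moreover, by Lemma \ref{gap}, for any fixed $a\in\ZZ^q\setminus\{0\}$ and all large $T$,
\begin{equation}\label{lacunary}
\Big|\sum_j a_jl^j_i\Big|\ge\frac12\max_{j:\,a_j\ne0}|l^j_i|\qquad(i=1,2).
\end{equation}

Let $\nu_T$ be the image of the measure $D^{-1}F\,ds\,d\lambda_2$ under the map
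\[
(s,X)\longmapsto(\theta_{l^1},\dots,\theta_{l^q})\in\TT^{3q}.
\]
Its mass is $\bar F_D(L)$. Its Fourier coefficient at a nonzero $(a,a',a'')\in(\ZZ^q)^3$ is
\[
\frac1D\int_0^D\ee\big(Ae^s+Be^{-s}+\langle w,t\delta_sz\rangle\big)\int F(s,L,X)\,\ee(\langle w,X\rangle)\,d\lambda_2(X)\,ds ,
\]
where
\[
A=tb\sum_ja_jl_1^j,\qquad B=tb\sum_ja_j'l_2^j,\qquad w=\sum_ja_j''l^j\in L^\perp .
\]
There are two cases.
\begin{itemize}
\item If $a''\ne0$, then $\|w\|\to\infty$ by \eqref{large} and \eqref{lacunary}. For each $s$, the inner integral tends to $0$ by the Riemann--Lebesgue lemma. The coefficient tends to $0$ by dominated convergence.
\item If $a''=0$, then $w=0$, and $|A|+|B|\to\infty$ by \eqref{large} and \eqref{lacunary}. The coefficient tends to $0$ by Lemma \ref{osc}, applied to $\omega(s)=\bar f(\delta_{-s}L)$.
\end{itemize}
By Weyl's criterion, $\nu_T$ converges weakly to $\bar F_D(L)$ times the Haar probability of $\TT^{3q}$. The continuous functions
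\[
(\theta^1,\dots,\theta^q)\longmapsto\prod_j\exp\big(i\xi\,\Phi(\theta^j)/x_{l^j}\big)
\]
converge uniformly, because the $x_{l^j}$ have nonzero limits. Their Haar integrals are $\prod_j\chi(\xi/x_{l^j})$. Hence $\Delta(L,T)\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Put $\kappa_K=\frac6{\pi^2}\int_{-K}^K(1-\chi(\xi/x))\,dx$. Since $L\mapsto L^\perp$ preserves $\mu_2$, Theorem \ref{model} gives
\[
\int\Pi(g_K,L^\perp,T)\,d\mu_2\longrightarrow e^{-2\kappa_K}.
\]
Combine this with \eqref{smear}, Propositions \ref{truncate} and \ref{phases}, and the bound $|\Pi|\le1$. We get
\[
\limsup_{t\to\infty}\big|\varphi(t)-e^{-2\kappa_K}\big|\le\frac{\|f\|_\infty|\xi|}{\sqrt K}+\|\bar F_D-1\|_{L^1(\mu_2)} .
\]
Now let $D$ and $K$ tend to infinity. The right side tends to $0$, and by Lemma \ref{constant},
\[
2\kappa_K\longrightarrow\frac{12}{\pi^2}\cdot\frac{\pi|\xi|}{18}=\frac{2|\xi|}{3\pi}.
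\]
Thus $\varphi(t)\to\exp(-\frac2{3\pi}|\xi|)$ for every $\xi$, and L\'evy's continuity theorem completes the proof.
\end{proof}

\section{Conclusion}

The normalized error $\mathcal R(tP+X,L)/\log t$ tends to the Cauchy law of scale $2/(3\pi)$, whatever the parallelogram and the absolutely continuous law of $(L,X)$.

Ergodicity suffices because of a comparison of two times. Lemma \ref{gap} keeps small denominators about $\log T$ windows apart, while the geodesic flow needs only about $\frac12\log T$ steps to stretch a horocycle arc of length $1/T$ to unit length. Our choice $r\approx\frac23\log T$ lies between the two. Lemma \ref{gap} is specific to the plane, and the argument says nothing about higher dimensions or about the speed of convergence.

\end{document}
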